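\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\x}{\times}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Symplectic resolution of orbifolds by weighted blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mu\~noz and Rojo that a symplectic orbifold with
homogeneous isotropy has a symplectic resolution. It uses Moser's argument and symplectic cuts,
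and no algebraic resolution of singularities. The same steps resolve every compact symplectic orbifold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite quotients of symplectic manifolds, and symplectic reductions at regular values, are in general
orbifolds. To obtain manifolds from them one has to resolve their isotropy, a problem that goes back to
Gromov \cite{G}. The basic operation, the symplectic blow-up, was worked out by McDuff \cite{McD}, and
Lerman \cite{L} recast it as a symplectic cut. Weighted versions for orbifolds appear in \cite{God,CDH}.

Isolated orbifold points were resolved by McCarthy and Wolfson \cite{MW} in dimension $4$, and by Cavalcanti,
Fern\'andez and Mu\~noz \cite{CFM} in any dimension. All compact $4$-orbifolds were treated by Chen \cite{C}
and by Mart\'in-Merch\'an and Rojo \cite{MMR}. Niederkr\"uger and Pasquotto \cite{NP1,NP2} resolved the
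quotients of presymplectic manifolds by a circle or a torus, through a sequence of cuts that lower the order
of the isotropy. The isotropy groups of such quotients are abelian.

Mu\~noz and Rojo \cite{MR} resolved the orbifolds with homogeneous isotropy, where the isotropy group may
be non-abelian but is constant along each component of the isotropy set. They apply the equivariant algebraic
desingularization of Encinas and Villamayor \cite{EV} to the normal fibres $\CC^k/\G$. They must then
build an invariant K\"ahler form on the resolved fibre, extend its cohomology class to the total space, adapt
Thurston's construction of symplectic forms to non-compact fibres, and interpolate between the resulting
form and the original one.

The proof given here needs none of these steps. We first make one ordinary blow-up along the isotropy set.
A point of the exceptional divisor is a normal line, and its isotropy group is the subgroup of $\G$
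preserving that line. Homogeneity means that $\G$ acts freely on non-zero normal vectors, so this subgroup
acts faithfully on the line. Thus all the new isotropy groups are cyclic and come with coherent embeddings in
$S^1$, which we call a \emph{faithful character}. A faithful character selects weights for a blow-up of the
locus of largest isotropy. That blow-up has smaller isotropy groups and again has a faithful character,
so we finish by induction. Each blow-up is a symplectic cut, and so it comes with its symplectic form.

We obtain the main theorem of \cite{MR} in the following form.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a symplectic orbifold with homogeneous isotropy, and let $W$ be any neighbourhood of its
isotropy set $\Sigma$. There are a symplectic manifold $(\tilde X,\tilde\omega)$ and a smooth map
$b:\tilde X\to X$ which is a diffeomorphism over $X-\Sigma$ and a symplectomorphism over $X-W$.
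If the components of $\Sigma$ are compact, then $b$ is proper and surjective.
\end{theorem}

The last sentence carries the content, since without it the inclusion of $X-\Sigma$ would do.
It is implicit in \cite{MR}: the statement there mentions neither compactness nor properness, but the proof
takes the isotropy submanifolds to be compact \cite[Section 7]{MR} and yields a proper surjection.

The inductive step is due to Niederkr\"uger and Pasquotto. The circle action, the cut and the blow-down map of
Sections \ref{sec:tubular} and \ref{sec:blowup}, and the descent in Proposition \ref{prop:descent}, are those of
\cite{NP1,NP2}. We prove them in full, working in orbifold charts with a character in place of a presymplectic
manifold, and we also check that the blow-down map is smooth. That an ordinary blow-up leaves only cyclic groups is
classical for quotient surface singularities. Our contribution is to use it to bring homogeneous isotropy
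within reach of their induction.

Using several characters at once removes the hypothesis of homogeneity.

\begin{theorem}\label{thm:general}
The conclusions of Theorem \ref{thm:main} hold for every symplectic orbifold whose isotropy set has compact
components, and in particular for every compact symplectic orbifold.
\end{theorem}

The extra idea, that each blow-up supplies one more character, is taken from the divisorialification of
algebraic stacks by Bergh and Rydh \cite{B,BR}. Abouzaid and Bai \cite{AB} have used related algorithms to
desingularize normally complex orbifolds, without symplectic forms. We do not know of an earlier proof of
Theorem \ref{thm:general} in dimensions above $4$.

Theorem \ref{thm:main} is proved in Sections \ref{sec:orbifolds}--\ref{sec:resolution}. Theorem \ref{thm:general}
is proved in Section \ref{sec:general}, and Section \ref{sec:examples} follows the procedure in three examples.

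\section{Symplectic orbifolds}\label{sec:orbifolds}

As in \cite{MR}, an orbifold $X$ is Hausdorff and second countable, and its charts are quotients $U/\G$ by
effective actions of finite groups. Functions and tensors on $X$ are given by smooth invariant ones on the charts,
compatible with the changes of charts. We use the same letter for a point of a chart and for its image in $X$.
The \emph{isotropy group} $\G_x$ is the stabilizer of $x$ in a chart. The \emph{isotropy set}
$\Sigma=\{x \mid \G_x\neq 1\}$ is closed and nowhere dense.

On a symplectic orbifold $(X,\omega)$ of dimension $2n$ we fix a compatible almost complex structure $J$, with
metric $\omega(\cdot,J\cdot)$. As on a manifold, it is obtained from any metric by polar decomposition \cite{MS}.
The exponential map gives a \emph{linear chart} around each point $x$, that is, a ball $U\subset\CC^n$ centred at
$x$ on which $\G_x$ acts as a subgroup of $\UU(n)$. For $y\in U$ we have $\G_y<\G_x$. The fixed set $U^K$ of a subgroup
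$K<\G_x$ is a ball in a linear subspace, and its tangent spaces $(T_yU)^K$ are $J$-invariant.

\begin{definition}\label{def:HI}
The orbifold $X$ has \emph{homogeneous isotropy} if the set $\Sigma_K=\{x\mid \G_x\cong K\}$ is closed for every
finite linear group $K\neq 1$.
\end{definition}

\begin{lemma}\label{lem:free}
Suppose that $X$ has homogeneous isotropy, and let $U$ be a linear chart around $x\in\Sigma$.
Then $\G_x$ acts freely on $U-U^{\G_x}$.
\end{lemma}

\begin{proof}
If $y\in U$ has stabilizer $K\neq 1$, then so does $sy$ for $0<s\le 1$. As $\Sigma_K$ is closed, it contains $x$.
Hence $K=\G_x$.
\end{proof}

\begin{definition}\label{def:character}
A \emph{character} $\chi$ of $X$ assigns a homomorphism $\chi_y:\G_y\to S^1$ to each point $y$ of each chart,
compatibly with the changes of charts, so that $y\mapsto\chi_y(\g)$ is locally constant on the fixed set of each $\g$.
It is \emph{faithful} if every $\chi_y$ is injective.
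\end{definition}

In a linear chart $U$ around $x$ the fixed sets are connected and contain $x$, so
\begin{equation}\label{eqn:restrict}
 \chi_y=\chi_x|_{\G_y}\qquad\text{for all } y\in U.
\end{equation}

We call a continuous map between orbifolds \emph{smooth} if it pulls back smooth functions to smooth functions.
For the other common convention, see Remark \ref{rem:lifts}.

\begin{definition}\label{def:modification}
Let $W$ be an open neighbourhood of $\Sigma$. A \emph{modification of $X$ supported in $W$} is a symplectic
orbifold $(X',\omega')$ with a smooth proper surjection $b:X'\to X$, which is an orbifold diffeomorphism over
$X-\Sigma$ and satisfies $b^*\omega=\omega'$ over a neighbourhood of $X-W$. It is a \emph{resolution} if $X'$ has
no isotropy.
\end{definition}

The isotropy set of $X'$ lies in $b^{-1}(\Sigma)$, so it is compact if $\Sigma$ is. Composing $b$ with a
modification of $X'$ supported in $b^{-1}(W)$ gives again a modification of $X$ supported in $W$.

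We shall use symplectic reduction in the following standard form \cite{MaW,W}.

\begin{proposition}\label{prop:reduction}
Let $G$ be a compact Lie group whose identity component is a central circle. Let $G$ act symplectically on a
manifold $(P,\Omega)$, and let $Z$ be a regular level of a $G$-invariant Hamiltonian for the circle. Suppose that
$G$ acts freely on a dense subset of $Z$. Then $Z/G$ is a symplectic orbifold. A chart around the orbit of $p\in Z$ is
a slice through $p$ in $Z$, with the action of the finite stabilizer of $p$ and the restriction of $\Omega$.
\end{proposition}

\section{Tubular neighbourhood of a centre}\label{sec:tubular}

Write $\ZZ_m\subset S^1$ for the group of $m$-th roots of unity. We shall blow up sets of the following kind.

\begin{definition}\label{def:centre}
A \emph{centre of order $m\geq 1$} is a compact set $D\subset\Sigma$, together with an embedding of $\ZZ_m$ as a
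central subgroup of $\G_x$ for each $x\in D$. We require that, in a linear chart $U$ around each $x\in D$:
\begin{enumerate}
\item the preimage of $D$ is $U^K$, for some subgroup $K<\G_x$ containing $\ZZ_m$;
\item for $y\in U^K$, the inclusion $\G_y<\G_x$ is the identity on $\ZZ_m$.
\end{enumerate}
\end{definition}

Let $N\to U^K$ be the orthogonal complement of $TU^K$ in $TU$. It is a Hermitian vector bundle with an action
of $\G_x$, and $K$ fixes no non-zero vector of $N$. These bundles are the charts of the normal bundle
$\pi:\nu_D\to D$. We write $N(\delta)\subset N$ and $B_\delta\subset\nu_D$ for the sets $\{|v|<\delta\}$.

The group $\ZZ_m$ acts trivially on the base of $N$. Hence $N=N_1\oplus\dots\oplus N_m$, where $\zeta\in\ZZ_m$ acts
on $N_a$ as multiplication by $\zeta^a$. Define a fibrewise unitary circle action by
\begin{equation}\label{eqn:action}
 t\cdot v=t\,v_1+t^2v_2+\dots+t^mv_m,\qquad t\in S^1,\quad v_a\in N_a .
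\end{equation}
It extends the action of $\ZZ_m$. It commutes with $\G_x$ because $\ZZ_m$ is central, and with the changes of
charts by condition (2). So its generator $\xi=\sum a\,Jv_a$ is a vector field on $\nu_D$.
Let $R=\sum v_a$ be the radial vector field.

\begin{proposition}\label{prop:tubular}
For small $\delta>0$, we can identify $B_\delta$ with a neighbourhood of $D$ in $X$, by an orbifold diffeomorphism
which is the identity on $D$ and on its isotropy groups, so that:
\begin{enumerate}
\item $\omega$ is invariant under the action \eqref{eqn:action};
\item $\iota_\xi\omega=-dH$, for a function $H$ with $H|_D=0$ and $dH(R)>0$ on $B_\delta-D$.
\end{enumerate}
\end{proposition}

\begin{proof}
The exponential map is equivariant in the charts, and its differential along $D$ is the identity. As $D$ is
compact, it identifies some $B_\delta$ with a neighbourhood of $D$. For a form $\alpha$ on $B_\delta$ put
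$$
 Q\alpha=\int_0^1\rho_s^*(\iota_R\alpha)\,\frac{ds}{s},\qquad \rho_s(v)=sv .
$$
This is an orbifold form which vanishes at the points of $D$. By the homotopy formula, $dQ\alpha=\alpha$ whenever
$\alpha$ is closed and vanishes at the points of $D$.

Let $\bar\omega$ be the average of $\omega$ over the circle. At a point of $D$, the tangent and normal spaces are
$\omega$-orthogonal, and the circle acts trivially on the first and unitarily on the second. So $\bar\omega=\omega$
at the points of $D$, and the forms $\omega_s=\bar\omega+s(\omega-\bar\omega)$, $0\le s\le 1$, are symplectic near $D$.
Define vector fields $V_s$ by $\iota_{V_s}\omega_s=-Q(\omega-\bar\omega)$. They vanish on $D$, so their flow
$\varphi_s$ fixes $D$ and exists up to time $1$ near $D$. It is equivariant in the charts, and
$$
 \frac{d}{ds}\varphi_s^*\omega_s=\varphi_s^*\big(d\iota_{V_s}\omega_s+\omega-\bar\omega\big)=0 .
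$$
Thus $\varphi_1^*\omega=\bar\omega$. Composing the identification with $\varphi_1$ and reducing $\delta$ gives (1).

Now $\iota_\xi\omega$ is closed and vanishes at the points of $D$. So $H=-Q(\iota_\xi\omega)$ satisfies
$dH=-\iota_\xi\omega$ and $H|_D=0$. Finally,
$$
 dH(R)=\omega(R,\xi)=\sum a\,|v_a|^2+O(|v|^3),
$$
which is positive for $0<|v|<\delta$ if $\delta$ is small.
\end{proof}

\section{The weighted blow-up}\label{sec:blowup}

Let $D$ be a centre of order $m$, and let $W$ be an open neighbourhood of $\Sigma$. Take $B_\delta\subset W$ and $H$
as in Proposition \ref{prop:tubular}, and choose $\e>0$ such that $H>2\e$ on $\{|v|=\delta/2\}$. As $H$ increases
along the rays of $\nu_D$, the set $\{H\le 2\e\}$ is a compact neighbourhood of $D$.

The \emph{blow-up} $X'$ of $X$ along $D$ is obtained by removing $\{H<\e\}$ and collapsing each circle orbit
in $\{H=\e\}$ to a point. It is Hausdorff and second countable. Let $E\subset X'$ be the image of $\{H=\e\}$.
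For $x\in D$ we define the compact group
$$
 G_x=(\G_x\x S^1)\big/\{(\zeta,\zeta^{-1})\mid\zeta\in\ZZ_m\}.
$$
It contains $\G_x$ as the elements $[\g,1]$, and $S^1$ as the elements $[1,t]$.

\begin{proposition}\label{prop:blowup}
The symplectic orbifold structure of $X'-E=X-\{H\le\e\}$ extends to $X'$. A point of $E$ is represented by a
normal vector $v\neq 0$ at some $x\in D$, and its isotropy group is
\begin{equation}\label{eqn:isotropy}
 \{[\g,t]\in G_x\mid t\cdot\g v=v\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be a chart of $\nu_D$ around $x$. The group $G_x$ acts on $N(\delta)\x\CC$ by
$$
 [\g,t](v,w)=(t\cdot\g v,\;t^{-m}w),
$$
preserving $\Omega=\omega+\frac{i}{2}dw\wedge d\bar w$. The circle has the invariant Hamiltonian
$H(v)-\frac m2|w|^2$. Consider the level
$$
 Z=\{(v,w)\mid H(v)=\e+\tfrac m2|w|^2\}.
$$
On $Z$ we have $v\ne0$, hence $dH\neq0$. So $Z$ is a regular level, and $\{w\neq0\}$ is dense in it.

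Let $Z_+\subset Z$ be the subset where $w$ is real and positive. Every orbit in $\{w\neq 0\}$ meets $Z_+$, and does so
transversally. An element $[\g,t]$ takes a point of $Z_+$ into $Z_+$ exactly when $t^m=1$, that is, when it belongs to
$\G_x$. The projection $(v,w)\mapsto v$ is a $\G_x$-equivariant diffeomorphism from $Z_+$ to $\{H>\e\}\subset N(\delta)$.
It identifies $\Omega$ with $\omega$, because $dw\wedge d\bar w=0$ on $Z_+$.

In particular $G_x$ acts freely on a dense subset of $Z$. By Proposition \ref{prop:reduction}, $Z/G_x$ is a symplectic
orbifold, and we have just identified its open subset $\{w\ne0\}$ with the symplectic orbifold $\{H>\e\}/\G_x$.
The remaining subset $\{w=0\}$ is $\{H=\e\}/G_x$. So $Z/G_x$ is the part of $X'$ coming from $N(\delta)$, and the stabilizer
of $(v,0)$ is \eqref{eqn:isotropy}.

A change of charts of $\nu_D$ commutes with the circle and preserves $\omega$ and $H$. Its product with the identity
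of $\CC$ therefore matches the levels $Z$, their orbits and their forms. Hence these local structures agree on overlaps.
\end{proof}

\begin{proposition}\label{prop:blowdown}
There is a map $b:X'\to X$ which makes $X'$ a modification of $X$ supported in $W$.
\end{proposition}

\begin{proof}
Choose a smooth non-decreasing function $\lambda:\RR\to[0,1]$ which vanishes exactly on $(-\infty,\e]$ and equals $1$ on
$[2\e,\infty)$. Put
$$
 b(v)=\lambda(H(v))\,v\quad\text{on }\{H\ge\e\},
$$
using scalar multiplication in the fibres, and let $b$ be the identity outside the compact set $\{H\le2\e\}\subset W$.
On $\{H=\e\}$ we have $b=\pi$, so $b$ descends to a continuous proper surjection $X'\to X$. Along each ray, $b$ maps
the part where $H>\e$ onto the part where $H>0$, with positive derivative. Thus $b:X'-E\to X-D$ is an orbifold diffeomorphism.

It remains to check smoothness along $E$. Let $f$ be a smooth $\G_x$-invariant function on $N(\delta)$, and put
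$\ell(w)=\lambda(\e+\frac m2|w|^2)$. For $w\neq0$, let $t$ be any $m$-th root of $w/|w|$. Then $[1,t]$ moves $(v,w)\in Z$
into $Z_+$, so the lift of $f\circ b$ to $Z$ is
$$
 f\big(\ell(w)\,(t\cdot v)\big)=f(\pi(v))+\ell(w)\int_0^1 df_{s\ell(w)(t\cdot v)}(t\cdot v)\,ds .
$$
The integral is a smooth function on $N(\delta)\x(\CC-\{0\})$. Like the derivatives of $t$, each of its derivatives grows at most as
a power of $1/|w|$ when $w\to0$, locally uniformly in $v$. Since $\ell$ vanishes to infinite order at $0$, the last
term extends smoothly by zero across $\{w=0\}$. There the lift of $f\circ b$ equals $f(\pi(v))$, so it is smooth on $Z$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\chi$ be a character of $X$, and let $q$ be an integer such that $\chi_x(\zeta)=\zeta^q$ for all $x\in D$ and
$\zeta\in\ZZ_m$. Then $X'$ has a character $\chi'$ which equals $\chi$ on $X'-E$ and is given on the groups
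\eqref{eqn:isotropy} by
$$
 \chi'[\g,t]=\chi_x(\g)\,t^q .
$$
\end{lemma}

\begin{proof}
By the hypothesis on $q$, the formula defines a homomorphism $G_x\to S^1$. Its restrictions to the stabilizers form a
character of $Z/G_x$. If $[\g,t]$ fixes $(v,w)$, then $\g$ fixes $y=\pi(v)$, and $\chi_x(\g)=\chi_y(\g)$ by
\eqref{eqn:restrict}. So this character does not depend on the chart. At a point $(v,w)\in Z_+$, the stabilizer consists
of the $[\g,1]$ with $\g v=v$. Such a $\g$ fixes the segment from $y$ to $v$, so $\chi_y(\g)=\chi_v(\g)$.
Hence the character agrees with $\chi$ away from $E$.
\end{proof}

When $m=1$ we have $G_x=\G_x\x S^1$, the circle acts by scalars, and every integer $q$ is allowed in
Lemma \ref{lem:extend}. This is the ordinary blow-up.

\section{Resolution of homogeneous isotropy}\label{sec:resolution}

\begin{proposition}\label{prop:first}
Suppose that $X$ has homogeneous isotropy and that $\Sigma$ is compact. Then $\Sigma$ is a centre of order $1$,
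and the blow-up along it has a faithful character.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:free}, $\Sigma$ satisfies Definition \ref{def:centre} with $K=\G_x$ and $m=1$. Apply
Lemma \ref{lem:extend} to the trivial character with $q=-1$. The group \eqref{eqn:isotropy} consists of the pairs
$(\g,t)$ with $\g v=t^{-1}v$, and $\chi'$ sends such a pair to the eigenvalue $t^{-1}$. If this is $1$, then $\g$ fixes
the non-zero normal vector $v$, so $\g=1$ by Lemma \ref{lem:free}. There is no isotropy outside $E$, so $\chi'$ is faithful.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $X$ be a symplectic orbifold with a faithful character $\chi$ and with $\Sigma$ compact and non-empty. Let
$m=\max|\G_x|$. Then $D=\{x\mid |\G_x|=m\}$ is a centre of order $m$. The blow-up along it has a faithful character,
and all its isotropy groups have order less than $m$.
\end{proposition}

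\begin{proof}
In a linear chart $U$ around $x$ we have $\G_y<\G_x$. So $m$ is finite, $D$ is closed in $\Sigma$, and for $x\in D$ the
preimage of $D$ is $U^{\G_x}$. For $x\in D$ we identify $\G_x$ with $\ZZ_m$ through $\chi_x$. By \eqref{eqn:restrict},
this makes $D$ a centre of order $m$, with $K=\ZZ_m$.

Apply Lemma \ref{lem:extend} to $\chi$ with $q=1$. Every element of $G_x$ can now be written as $[1,t]$, and
$\chi'[1,t]=t$. So $\chi'$ is faithful, and the group \eqref{eqn:isotropy} is $\{t\in S^1\mid t\cdot v=v\}$.
As $K=\ZZ_m$ fixes no non-zero normal vector, $N_m=0$. Hence $v_a\neq0$ for some $1\le a<m$, and $t\cdot v=v$ forces
$t^a=1$. So the isotropy groups along $E$ have order less than $m$. The same holds on $X'-E$, which is an open subset of $X-D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $W$ is open. Suppose first that $\Sigma$ is compact. Apply Proposition \ref{prop:first} once, and then
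Proposition \ref{prop:descent} for as long as there is isotropy. The largest order of an isotropy group drops at each of
the latter steps, so we reach a manifold $\tilde X$. By Proposition \ref{prop:blowdown}, each step can be taken to be a
modification supported in the preimage of $W$. The composite $b:\tilde X\to X$ is a resolution supported in $W$.

In general, $\Sigma$ is a union of linear subspaces in each linear chart, so such a chart meets at most one component
$\Sigma_i$ of $\Sigma$. As $X$ is metrizable, the $\Sigma_i$ have pairwise disjoint open neighbourhoods $W_i\subset W$
forming a locally finite family. For each compact $\Sigma_i$, resolve the orbifold $W_i$ with support in a neighbourhood of $\Sigma_i$
that is relatively compact in $W_i$, and glue the result to $X-\Sigma$ along $W_i-\Sigma_i$. The new symplectic forms extend by
$\omega$ outside the $W_i$. This gives $b:\tilde X\to X$, which is proper and surjective if all the $\Sigma_i$ are compact.
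\end{proof}

\begin{remark}\label{rem:lifts}
A map to an orbifold is sometimes called smooth only if it lifts locally to smooth maps into the charts. To get such a map, keep the
same blow-ups but let each $\lambda$ vanish on $(-\infty,3\e/2]$. Near $E$ the blow-down then lifts to $(v,w)\mapsto\pi(v)$.
The new composite is no longer injective over $W-\Sigma$ at every stage, but it keeps the other properties in Theorem \ref{thm:main}.
So the statement of \cite{MR} holds under this convention too.
\end{remark}

\section{Resolution of arbitrary isotropy}\label{sec:general}

Let $X$ be any symplectic orbifold with $\Sigma$ compact. For a finite list $\cL$ of characters, put
$$
 K_x=\bigcap_{\chi\in\cL}\ker\chi_x,\qquad \kappa(\cL)=\max_x|K_x|,\qquad D(\cL)=\{x\mid |K_x|=\kappa(\cL)\},
$$
with $K_x=\G_x$ if $\cL$ is empty. By \eqref{eqn:restrict}, $K_y=K_x\cap\G_y$ in a linear chart $U$ around $x$. So if
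$\kappa(\cL)>1$, then $D(\cL)$ is a closed subset of $\Sigma$, given by $U^{K_x}$ around each of its points $x$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
As in the proof of Theorem \ref{thm:main}, we may assume that $\Sigma$ is compact, and it is enough to reach a manifold
by finitely many blow-ups.

\emph{Step 1: adding characters.} Let $\cL$ be a list with $\kappa(\cL)>1$. Blow up $D(\cL)$ as a centre of order $1$.
Using Lemma \ref{lem:extend}, extend the members of $\cL$ with $q=0$, and add the extension of the trivial character
with $q=-1$. On the group \eqref{eqn:isotropy}, the common kernel of the new list is $\{\g\in K_x\mid\g v=v\}$. This is a
proper subgroup of $K_x$, since $K_x$ fixes no non-zero normal vector. Away from $E$ the common kernels are unchanged, and
$D(\cL)$ has been removed. So $\kappa$ drops. Starting from the empty list, we reach an orbifold with characters
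$\chi^1,\dots,\chi^r$ such that $\kappa(\chi^1,\dots,\chi^r)=1$.

\emph{Step 2: removing characters.} Suppose that $\kappa(\chi^1,\dots,\chi^r)=1$ with $r\geq1$. The isotropy groups
embed in a torus, so they are abelian. Let $\cL=(\chi^1,\dots,\chi^{r-1})$, and suppose that $m=\kappa(\cL)>1$.
For $x\in D(\cL)$, the character $\chi^r_x$ is injective on $K_x$, and so identifies it with $\ZZ_m$. By \eqref{eqn:restrict},
this makes $D(\cL)$ a centre of order $m$. Blow it up, and extend the members of $\cL$ with $q=0$ and $\chi^r$ with $q=1$.

On $G_x$, the common kernel of the extended $\cL$ consists of the $[\g,t]$ with $\g\in\ZZ_m$. This is the circle of
elements $[1,t]$, on which the extended $\chi^r$ is injective. So the full list still has $\kappa=1$. On the group
\eqref{eqn:isotropy}, the common kernel of the extended $\cL$ is $\{t\mid t\cdot v=v\}$. As in Proposition \ref{prop:descent}, it has
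order less than $m$ because $N_m=0$. So $\kappa(\cL)$ drops. After finitely many such blow-ups $\kappa(\cL)=1$, and we discard $\chi^r$.

Carrying out Step 2 for each of the $r$ characters, we arrive at an orbifold on which the empty list has $\kappa=1$.
This is a manifold.
\end{proof}

\section{Examples}\label{sec:examples}

We follow the procedure of Section \ref{sec:resolution} in three cases. The \emph{weights} of a centre are the
exponents $a$ occurring in \eqref{eqn:action}, counted with the rank of $N_a$.

\smallskip\noindent\textbf{Example 1. Scalar isotropy.}
Let $\G=\ZZ_p$, $p\ge2$, act by scalars on the normal space $\CC^k$. This includes isotropy divisors ($k=1$) and the
transverse singularity $\CC^2/\{\pm1\}$. After the first blow-up the isotropy is $\ZZ_p$ along the whole of $E$, with the
single weight $1$. So the second blow-up is a manifold.

\smallskip\noindent\textbf{Example 2. A non-abelian group.}
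Let $\G<\UU(2)$ be the quaternion group of order $8$. After the first blow-up of $\CC^2/\G$, the isotropy along
$E=\CP^1/\G$ is $\ZZ_2$, except at three points where it is $\ZZ_4$ with weights $(1,2)$. Blowing up these points leaves
a sphere with isotropy $\ZZ_2$, which a third blow-up removes.

\smallskip\noindent\textbf{Example 3. A mapping torus.}
The first blow-up may be needed even when the isotropy is cyclic. Let $\zeta=e^{2\pi i/3}$ and $T=\CC/\ZZ[\zeta]$, and let
$M=(T\x T)/\langle\g\rangle$, where $\g(z_1,z_2)=(\zeta z_1,\zeta^{-1}z_2)$. The exchange of the two factors conjugates $\g$ to
$\g^{-1}$, so it induces a symplectomorphism of $M$. Let $X$ be the product of its mapping torus with a circle. This is a
symplectic $6$-orbifold with homogeneous isotropy $\ZZ_3$.

Going once around the mapping torus at the origin takes $\g$ to $\g^{-1}$. So every character of $X$ is trivial there, and
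Proposition \ref{prop:descent} does not apply to $X$. The first blow-up leaves two isotropy points in each normal fibre, given by the
coordinate axes. The faithful character sends $\g$ to $\zeta$ at one of them and to $\zeta^{-1}$ at the other, which is
consistent with the exchange. Both have weights $(1,1)$, so the second blow-up is a manifold.

\end{document}
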